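# The sample complexity of tensor independent component analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** In tensor independent component analysis (ICA) one observes $n$ tensors of size $p_1\times\dots\times p_r$. They are obtained by applying an unknown invertible matrix to each mode of a tensor with independent entries. For $p_1\le\dots\le p_r$ we show that, up to logarithmic factors, the problem has two thresholds:
$$
n_{\rm stat}=\frac{p_r}{p_1\cdots p_{r-1}},\qquad n_{\rm comp}=\max_{1\le m\le r}\frac{p_m^2}{p_1\cdots p_{m-1}} .
$$
Consistent unmixing is possible above $n_{\rm stat}$ and impossible below it. In particular, a single cubical tensor of order at least three suffices. Above $n_{\rm comp}$, a polynomial-time algorithm attains the minimax rate in every mode. Below $n_{\rm comp}$, low-degree polynomials do asymptotically no better than the zero estimator. The upper bounds are uniform over all invertible mixing matrices.

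## 1. Model and results

Fix $r\ge1$ and $K,\kappa_0>0$. Let $2\le p_1\le\dots\le p_r$, and put
$$P=p_1\cdots p_r,\qquad N=nP,\qquad L=2+\log N.$$
In the model of Virta, Li, Nordhausen and Oja [1, 2] we observe
$$X_t=(A_1\otimes\dots\otimes A_r)Z_t,\qquad t=1,\dots,n,$$
where the $A_m\in GL(p_m)$ are unknown and the $Z_t$ are i.i.d. We make two assumptions.

* The entries of $Z_t$ are independent, with mean 0, variance 1 and subgaussian norm at most $K$. Their laws are unknown and may differ.
* For all $m$ and $k$, the average $\kappa_{m,k}$ of the excess kurtoses of the entries with $m$-th index $k$ satisfies $|\kappa_{m,k}|\ge\kappa_0$.

The second is a quantitative form of Assumption 4 of [1], without its one exceptional face. For $n\ge2$, an unknown location can be removed by differencing pairs of observations.

Write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. The loss of an unmixing matrix $B_m$ is $d_q(B_mA_m)$, where for a $p\times p$ matrix $G$
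$$d_q(G)=\inf\{p^{-1/q}\|cG-\Pi\|_q:\ c>0,\ \Pi\text{ a signed permutation}\}.$$
Thus $d_1\le d_2\le1$. Constants $C,c$ and those in $O(\cdot)$ depend only on $r,K,\kappa_0$.

### Previous results

The estimators TFOBI [2], TJADE [1] and $k$-TJADE [3] were analysed in fixed dimension, with limit laws under orthogonal mixing. By [1, Corollary 1], the off-diagonal entries of TJADE in general have asymptotic variance of order $1/n$, however large the other modes are.

For vectors ($r=1$), Auddy and Yuan [4] proved the minimax rate $\sqrt{p/n}$, assuming only $8+\epsilon$ moments, and attained it in polynomial time for $n\gtrsim p^2$. They also gave a lower bound for polynomials of degree $O(\log p)$ in the worst-column loss. Applied to vectorized tensors, their estimators need $n\gtrsim P$ and $n\gtrsim P^2$ respectively.

For Gaussian tensors, the Kronecker covariance can be estimated without condition-number assumptions when $N\gtrsim p_r^3$ [5]. He and Cheng [6] improved this to $N\gtrsim p_r^2$. The covariance determines $A_m$ only up to a rotation. For sparse Kronecker dictionary learning, minimax lower bounds and local identifiability results are given in [7].

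### New results

Let $\zeta$ be the law of $(\xi+g)/\sqrt2$, where $\xi$ is a random sign and $g$ an independent standard Gaussian. Its excess kurtosis is $-1/2$.

**Theorem 1 (statistical threshold).**

(a) There is an estimator, affine equivariant in the sense of §2.1 and not using $K$ or $\kappa_0$, such that with probability at least $1-1/N$
$$\max_m d_1(\hat B_mA_m)\le CL^{3r+7}\,p_r/\sqrt N .$$

(b) Let all source entries have law $\zeta$. For every $m$ and every estimator there are mixing matrices for which, with probability at least $1/2$,
$$d_1(\hat B_mA_m)\ge c\min(1,p_m/\sqrt N).$$

**Theorem 2 (optimal rate in polynomial time).** If $n\ge CL^4n_{\rm comp}$, a randomized algorithm using at most $N^C$ arithmetic operations and eigendecompositions achieves, with probability at least $0.9$,
$$d_2(\hat B_mA_m)\le C\,p_m/\sqrt N\qquad\text{for every }m .$$

By Theorem 1(b), this rate is optimal up to a constant in every mode. The squared error per entry is of order $1/(n\prod_{j\ne m}p_j)$.

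An orthogonal $A_j$ is determined, up to a signed permutation, by
$$T_j=\sum_k(A_je_k)^{\otimes4},\qquad \|T_j\|_2^2=p_j.$$
If $d_2(B_jA_j)\le\epsilon$, the rows of the polar factor of $B_j$ give an estimate of $T_j$ with squared error $O(\epsilon^2p_j)$.

**Theorem 3 (low-degree barrier).** Let the $A_j$ be independent Haar orthogonal matrices, and let all source entries have law $\zeta$. Suppose that for some $m$
$$n\,p_1\cdots p_{m-1}\le p_m^2/(D+2)^{C}.$$
Then for every $j\ge m$ and every polynomial map $f$ of degree at most $D$,
$$\mathbb E\|f(X_1,\dots,X_n)-T_j\|_2^2\ge p_j-4 .$$

For $p\times\dots\times p$ tensors, the sample sizes compare as follows, up to logarithms.

| | Vectorization and [4] | This paper |
|---|---|---|
| Any estimator | $p^r$ | $\max(1,p^{2-r})$ |
| Polynomial time | $p^{2r}$ | $p^2$ |

For $r\ge3$, Theorem 1 gives consistency with $n=1$. Theorem 3 goes beyond [4] even for $r=1$: it excludes any constant correlation with the truth, up to degree $p^{c\epsilon}$ when $n\le p^{2-\epsilon}$. It is an unconditional statement about polynomials. For general algorithms it is evidence of hardness and not a proof, since the low-degree heuristic has counterexamples [8].

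The formula for $n_{\rm comp}$ comes from solving the modes in increasing order of size. Each solved mode multiplies the effective sample size by its dimension, and mode $m$ needs $p_m^2$ effective samples.

**Remark.** It is conjectured in [1, 2] that no affine equivariant standardization exists for $r>1$. The known Kronecker likelihood normalization (see [5]) already disproves this. For centred $X$ with nonsingular covariance, minimize $\mathbb E\langle X,(\otimes\Theta_m)X\rangle$ over $\Theta_m\succ0$ of determinant one. The objective is coercive, and strictly convex along nonconstant curves $\Theta^{1/2}e^{tH}\Theta^{1/2}$, so the minimizer is unique. Hence $(\otimes\Theta_m^{1/2})X$, scaled to have mean squared norm $P$, changes only by mode-wise orthogonal maps when $X$ is replaced by $(\otimes C_m)X$. We do not use this below.

**Notation and tools.** For a $d\times d$ matrix put $|M|_1=\|M\|_1/d$. The symbol $\circ$ denotes entrywise products and powers. We use Schur's inequalities $\|M\circ M'\|\le\|M\|\|M'\|$ and $|M\circ M'|_1\le\|M\|\,|M'|_1$. We also use the matrix Khintchine inequality. For $d_1\times d_2$ matrices $M_u$, independent signs or standard Gaussians $\xi_u$, and $s\ge2$, it states that
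$$\Big(\mathbb E\big\|\sum\xi_uM_u\big\|^s\Big)^{1/s}\le C\sqrt{s+\log(d_1+d_2)}\,\max\Big(\big\|\sum M_uM_u^T\big\|,\big\|\sum M_u^TM_u\big\|\Big)^{1/2}.$$

## 2. Proof of Theorem 1(a)

Stack the samples as $X,Z\in\mathbb R^N$. Kronecker products act trivially on the sample index, and $V^{[m]}$ denotes $V$ acting on mode $m$. Put
$$\theta_j=L^2p_j^2/N,\qquad\theta=\theta_r,\qquad\eta=L^{-6},\qquad\varepsilon=L^7p_r/\sqrt N .$$
Since $d_1\le1$, we may assume that $N$ exceeds a large constant and that $\theta\le\eta^{r+2}$.

### 2.1 The estimator

Call $Y\in\mathbb R^N$ *white* if for all orthogonal projections $Q_1,\dots,Q_r$, with $\mu_j=\operatorname{rank}Q_j/p_j$ and $\mu=\prod\mu_j$,
$$\Big|\frac{\|(\otimes Q_j)Y\|^2}N-\mu\Big|\le\sqrt{\mu h}+h,\qquad h=\frac{L^2}N+\sum_{j:Q_j\ne I}\theta_j\mu_j. \tag{1}$$

Fix a smooth $\chi$ equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Set
$$\psi(x,y)=(x^3-3x)\,y\,\chi(x/L)\chi(y/L),\qquad\Psi(Y,Y')=\frac1N\sum_a\psi(Y_a,Y'_a).$$
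Call $Y$ *separated* if for each $m$ there is a diagonal matrix $\Delta$, with all $|\Delta_{ii}|\ge1/L$, such that
$$\big|\Psi(V^{[m]}Y,W^{[m]}Y)-p_m^{-1}\langle V^{\circ3}\Delta,W\rangle\big|\le\varepsilon \tag{2}$$
for all orthogonal $V$ and all $W$ with $\|W\|\le1$.

The estimator is any invertible tuple $(B_m)$ for which $(\otimes B_m)X$ is white and separated, or the identity if there is none. Replacing $X$ by $(\otimes C_m)X$ replaces the solution set by $\{(B_mC_m^{-1})\}$. This is affine equivariance. We prove the bound for all solutions simultaneously.

### 2.2 Concentration

Let $\kappa\in\mathbb R^N$ list the excess kurtoses of $Z$. Without the cutoffs $\chi$, the mean of $\Psi(MZ,M'Z)$ is
$$\Phi(M,M')=N^{-1}\big\langle M^{\circ3}\operatorname{diag}(\kappa)+3\,(I\circ(MM^T)-I)M,\ M'\big\rangle .$$
By Schur's inequalities, $\Phi$ is $C$-Lipschitz for $|\cdot|_1$ on sets bounded in operator norm.

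**Lemma 4.** With probability at least $1-1/N$, $Z$ is white and
$$|\Psi(MZ,M'Z)-\Phi(M,M')|\le\varepsilon$$
for all Kronecker products $M,M'$ whose factors have norm at most 2.

*Proof.* We have $\|Z\|_\infty\le L$ except with probability $2Ne^{-cL^2}$. On this event, passing to $N^{-2}$-nets of the factors changes either statistic by at most $CL^5N^{-2}$.

For fixed projections, the Hanson–Wright inequality gives (1) with half the tolerance, except with probability $2e^{-chN}$. For given ranks the net has at most $e^{ChN/L}$ elements. There are at most $2^rN$ tuples of ranks, and $hN\ge L^2$. A union bound proves whiteness.

Now fix $M,M'$ and let $f(z)=N\Psi(Mz,M'z)$. Then $\|\nabla f\|\le CL^4\sqrt N$ and $|\partial_i^2f|\le CL^4$. On $[-L,L]^N$, changing coordinate $i$ therefore changes $f(z)$ by at most $2L|\partial_if(z)|+CL^6$. At every $z$, the squares of these bounds sum to at most $v=CL^{12}N$.

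A function of independent variables with this property satisfies $\mathbb P(|f-\mathbb Ef|>t)\le2e^{-t^2/(2v)}$ [9, Theorem 6.7]. Apply this to $Z$ clipped at $\pm L$. Clipping and the cutoffs change the mean of $\Psi$ by $O(1/N)$, because the coordinates of $MZ$ and $M'Z$ are subgaussian. So a deviation of $\varepsilon/2$ has probability at most $2e^{-cL^2p_r^2}$. The net has at most $e^{CLp_r^2}$ elements. ∎

On this event $Z$ is also separated, with $\Delta_{kk}=\kappa_{m,k}$. Hence solutions exist.

### 2.3 Rigidity

The next lemma removes all dependence on condition numbers.

**Lemma 5.** Suppose that $Z$ and $(\otimes G_j)Z$ are white, with all $G_j$ invertible. After the $G_j$ are rescaled by positive numbers with product one, all their singular values lie in $[1/2,2]$.

*Proof.* Whiteness is invariant under mode-wise orthogonal maps. By the singular value decomposition we may take $G_j=\operatorname{diag}(e^{h_j(i)/2})$. Define measures on $\prod_j[p_j]$ by
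$$w(i)=N^{-1}\sum_tZ_{t,i}^2,\qquad w'(i)=e^{h_1(i_1)+\dots+h_r(i_r)}w(i).$$
Inequality (1) controls both on product sets.

*Step 1: the bulk.* If each $S_j\subset[p_j]$ has density at least $\eta$, both measures give $\prod S_j$ its density times $1+O(\eta)$. Let $h_j^+\ge h_j^-$ be the $\lceil\eta p_j\rceil$-th largest and smallest values of $h_j$. Taking the top sets and then the bottom sets gives
$$\sum_jh_j^+\le C\eta,\qquad\sum_jh_j^-\ge-C\eta.$$
Shift the $h_j$ by constants summing to zero so that the $h_j^+$ coincide. Then all $|h_j^\pm|\le C\eta$. Define
$$t_j(x)=\min\{t\ge0:\ \#\{i:|h_j(i)|>t\}\le xp_j\}.$$
We have shown that $t_j(2\eta)\le C\eta$.

*Step 2: propagation.* Fix a mode $a$ and $x>0$. Suppose that $0<y_b\le2\eta$ and $\theta_by_b\le\eta x$ for each $b\ne a$. We claim that
$$t_a(x)\le\sum_{b\ne a}t_b(y_b)+C\eta. \tag{3}$$
Assume $t_a(x)>0$. After possibly exchanging $w$ and $w'$, which negates all $h_j$, there is a set $S$ of density $\mu\ge x/2$ on which $h_a\ge t_a(x)$. By (1), both measures give $\{i_a\in S\}$ mass $\mu(1+O(\eta))$, and
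$$w\{i_a\in S,\ |h_b(i_b)|>t_b(y_b)\}\le C(\mu y_b+\theta_a\mu+\theta_by_b)\le C\eta\mu .$$
Therefore
$$(1+C\eta)\mu\ge w'\{i_a\in S\}\ge(1-C\eta)\mu\exp\Big(t_a(x)-\sum_{b\ne a}t_b(y_b)\Big),$$
which proves (3).

*Step 3: iteration.* Put $x_k=2\eta\,2^{-\max(k,0)}$ and $s=\lfloor\frac14\log_2N\rfloor$. For $x=x_k$ we may always take $y_b=x_{k-1}$. If $b\le r-2$, then $p_b^3\le N$, so $\theta_b\le L^2N^{-1/3}$ and we may take $y_b=x_{k-s}$. Let
$$u_k=\max_{b\ge r-1}t_b(x_k),\qquad v_k=\eta+\sum_{b\le r-2}t_b(x_k).$$
Both sequences are nondecreasing and are $O(\eta)$ for $k\le0$. At most two modes enter $u_k$, so (3) gives
$$u_k\le u_{k-1}+Cv_{k-s},\qquad v_k\le C(u_k+v_{k-s}).$$
Thus $u_k+v_k\le CLv_{k-s}$ for $1\le k\le5s$, and $u_{5s}+v_{5s}\le CL^5\eta\le1$. Since $x_{5s}p_j<1$, we have $t_j(x_{5s})=\max_i|h_j(i)|$. ∎

### 2.4 Identification

Work on the event of Lemma 4. Let $(B_j)$ be a solution, let $G_j=B_jA_j$ be rescaled as in Lemma 5, and put $Y=(\otimes G_j)Z$ and $g_j=\|G_j\|_2^2/p_j$.

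Every positive semidefinite contraction is a convex combination of projections. So for a projection $Q$ we can evaluate $\|Q^{[m]}Y\|^2/N$ using whiteness of either $Z$ or $Y$. This gives
$$p_m^{-1}\operatorname{tr}(QG_mG_m^T)\prod_{j\ne m}g_j=p_m^{-1}\operatorname{tr}Q+O(\varepsilon).$$
Taking $Q=I$ shows $\prod g_j=1+O(\varepsilon)$. Taking spectral projections then shows $|G_mG_m^T/g_m-I|_1\le C\varepsilon$. Hence the polar factor $O_m$ of $G_m$ satisfies
$$|G_m/\sqrt{g_m}-O_m|_1\le C\varepsilon. \tag{4}$$

Fix $m$, and write $O=O_m$ and $p=p_m$. Apply (2) and Lemma 4, and use (4) to replace $\otimes G_j$ by $\otimes O_j$ inside $\Phi$. The resulting value of $\Phi$ is $p^{-1}\langle(VO)^{\circ3}\Lambda,WO\rangle$. Here $\Lambda$ is diagonal, with bounded entries
$$\lambda_k=\frac pP\sum_{a,b}\Big(\bigotimes_{j\ne m}O_j\Big)_{ab}^4\,\kappa_{(k,b)},$$
where $\kappa_{(k,b)}$ is the excess kurtosis of the source entry with $m$-th index $k$ and remaining indices $b$. Taking the supremum over $W$ gives
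$$|(VO)^{\circ3}\Lambda O^T-V^{\circ3}\Delta|_1\le C\varepsilon\qquad\text{for all orthogonal }V. \tag{5}$$

Take $V=I$ and read the diagonal. Then take $V=O^T$, multiply on the right by $O$, and read the diagonal. We obtain
$$\sum_i|\Delta_{ii}|\le\sum_k|\lambda_k|+C\varepsilon p,\qquad\sum_k|\lambda_k|\le\sum_i|\Delta_{ii}|\sum_kO_{ik}^4+C\varepsilon p .$$
Since $|\Delta_{ii}|\ge1/L$, it follows that $\sum_i(1-\max_kO_{ik}^2)\le CL\varepsilon p$.

The entries with $O_{ik}^2>1/2$ lie in distinct rows and columns. Complete their positions and signs to a signed permutation $\Pi$. Summing absolute values of entries gives
$$|O^{\circ3}-\Pi|_1\le CL\varepsilon,\qquad|I\circ(\Pi^TO)-I|_1\le CL\varepsilon .$$
Now (5) with $V=I$ yields $|O-\Delta^{-1}\Pi\Lambda|_1\le CL^2\varepsilon$. Thus $\Pi^TO$ is within $CL^2\varepsilon$ of a diagonal matrix, hence of its own diagonal, hence of $I$. With (4), this gives $d_1(G_m)\le CL^9p_r/\sqrt N$. ∎

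## 3. Proof of Theorem 1(b)

Put $p=p_m$. Take $A_j=I$ for $j\ne m$, and $A_m=A=I+\delta H$, where $\delta\le1/4$, $\|H\|\le1$, and $H$ has zero diagonal. The data consist of $N/p$ independent copies of $Az$, with $z\sim\zeta^{\otimes p}$.

*Divergence.* The density $f$ of $\zeta$ is proportional to $e^{-x^2}\cosh(\sqrt2x)$, so $(\log f)''\ge-2$. Taylor's formula and integration by parts give
$$\mathrm{KL}(Az\,\|\,z)\le-\log\det A+\delta\operatorname{tr}H+\delta^2\|H\|_2^2\le2\delta^2p .$$
The total divergence from the model with $A=I$ is therefore at most $2N\delta^2$.

*Packing.* Draw the off-diagonal entries of $H$ independently and uniformly from $[-c_1/\sqrt p,c_1/\sqrt p]$. For small $c_1$, we have $\|H\|\le1$ with probability at least $1/2$. By a volume bound, for small $c_2$ every Frobenius ball of radius $c_2\sqrt p$ has probability at most $e^{-p^2}/2$. So there are at least $e^{p^2}$ admissible matrices with pairwise distances
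$$|H-H'|_1\ge\|H-H'\|_2^2/(2p)\ge c_2^2/2.$$

*Separation in loss.* Suppose that $|aBA-\Pi|_1\le\epsilon$ and $|a'BA'-\Pi'|_1\le\epsilon$, where $0<a\le a'$. Put $R=(a/a')\Pi^T\Pi'-I$. Eliminating $B$ gives $|A'-A(I+R)|_1\le C\epsilon$, that is,
$$|\delta(H'-H)-R-\delta HR|_1\le C\epsilon .$$
In each row of $R$, the off-diagonal entry is no larger in absolute value than the diagonal entry. Hence $|R|_1\le2|I\circ R|_1$. Taking diagonals above gives $|I\circ R|_1\le C\epsilon+\delta|R|_1$. Thus $|R|_1\le C\epsilon$, and so $\delta|H-H'|_1\le C\epsilon$.

Consequently no $B$ has loss below $c\delta$ for two members of the packing. Fano's inequality with $\delta=c\min(1,p/\sqrt N)$ finishes the proof. ∎

## 4. Proof of Theorem 2

The algorithm maintains matrices $B_j$, initially $I$. It whitens all modes, solves modes $1,\dots,r$ in order to constant accuracy, and then refines each mode using all the others. Its ingredients include the partial traces of [1], the eigenmatrices of JADE [10] and the FastICA iteration [11].

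Each statistic is computed on a fresh batch, transformed to $Y=(\otimes B_j)X$. Expectations are conditional on earlier batches. Write $G_j=B_jA_j$.

### 4.1 Whitening

Let $Y_{(m)}$ be the $p_m\times(P/p_m)$ flattening of $Y$. To whiten mode $m$, take $b\asymp n$ observations and set
$$\hat\Sigma=\frac{p_m}{bP}\sum_tY_{t,(m)}Y_{t,(m)}^T,\qquad B_m\leftarrow\hat\Sigma^{-1/2}B_m .$$
Put $M=\bigotimes_{j\ne m}G_j^TG_j$ and $\gamma=p_m\operatorname{tr}M/P$. Then $\hat\Sigma=\gamma G_mSG_m^T$, where
$$S=\frac1{b\operatorname{tr}M}\sum_tZ_{t,(m)}MZ_{t,(m)}^T,\qquad\mathbb E\|S-I\|_2^2\le\frac{Cp_m^2\|M\|_2^2}{b(\operatorname{tr}M)^2}.$$
The updated matrix satisfies $G_m^TG_m=\gamma^{-1}S^{-1}$.

The ratio $\|M\|_2^2/(\operatorname{tr}M)^2$ factors over the modes. An arbitrary mode contributes at most 1, and a mode $j$ of bounded condition number contributes at most $C/p_j$.

Make two sweeps through $m=1,\dots,r$. In the first, $\mathbb E\|S-I\|_2^2\le Cn_{\rm comp}/n$, so every mode becomes well conditioned. In the second, the bound is $Cp_m^3/N$. By Markov's inequality, with probability $0.99$ we can rescale the $G_j$ in the analysis so that $Y=c_0(\otimes G_j)Z$ and
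$$\|G_j-U_j\|_2\le\delta_j:=C\sqrt{p_j^3/N},\qquad c_0=1+O(\delta_r), \tag{6}$$
with $U_j$ orthogonal. All later updates multiply $B_j$ on the left by orthogonal matrices, so (6) persists.

Fix a small constant $\delta$, specified below. Since $p_j^3/N\le n_{\rm comp}/n$, we may assume that every $\delta_j$ is much smaller than $\delta$. Call mode $j$ *solved* if $G_j$ is within Frobenius distance $\delta$ of a signed permutation.

### 4.2 Solved modes act as extra samples

Let $J$ be a set of solved modes, and let $m\notin J$. Write
$$p=p_m,\qquad G=G_m,\qquad U=U_m,\qquad q=\prod_{j\in J}p_j,\qquad\rho=P/(pq).$$
Let $g_k$ and $u_k$ be the columns of $G$ and $U$. After reordering modes, $Y=(F\otimes G\otimes H)Z$. Here the $q\times q$ matrix $F$ is within $O(\delta)$ of a signed permutation in operator norm, and the $\rho\times\rho$ matrix $H$, which absorbs $c_0$, satisfies $\|H^TH-I\|=O(\delta)$.

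Cut $Y$ into slices $Y_1,\dots,Y_q\in\mathbb R^{p\times\rho}$. For a pair $Y,Y'$ of independent observations put
$$W_i=(Y_iY_i^T-Y_i'Y_i'^T)/\sqrt{2\rho}.$$
From $b$ such pairs, form the following operator on symmetric matrices:
$$\hat{\mathcal C}(R)=\frac1{bq}\sum_{t,i}\langle W_{t,i},R\rangle W_{t,i}.$$

For independent standardized $z_u$ and symmetric $\Omega,\Omega'$,
$$\operatorname{Cov}(z^T\Omega z,z^T\Omega'z)=2\langle\Omega,\Omega'\rangle+\sum_u\kappa_u\Omega_{uu}\Omega'_{uu}.$$
Hence $\mathcal C=\mathbb E\hat{\mathcal C}$ is given by
$$\mathcal C(R)=\alpha\,GG^TRGG^T+\sum_k\lambda_k(g_k^TRg_k)\,g_kg_k^T, \tag{7}$$
where
$$\alpha=\frac{2\|H^TH\|_2^2}{q\rho}\sum_i(FF^T)_{ii}^2=2+O(\delta),$$
$$\lambda_k=\frac1{q\rho}\sum_{i,a,c}F_{ia}^4(H^TH)_{cc}^2\,\kappa_{(a,k,c)}=\kappa_{m,k}+O(\delta).$$

The slices of one observation are dependent. The next lemma shows that they can nevertheless be used like independent samples.

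**Lemma 6.** For every unit vector $v$,
$$\mathbb E\|(\hat{\mathcal C}-\mathcal C)(vv^T)v\|^2\le Cp/(bq). \tag{8}$$
Moreover, with $\tau=L^4(p^2+q)/(bq)$,
$$\mathbb E\|\hat{\mathcal C}-\mathcal C\|\le C(\sqrt\tau+\tau). \tag{9}$$

*Proof of (8).* Fix a unit vector $w$. Let $x_a\in\mathbb R^{2p\rho}$ be the $a$-th slice of $(Z,Z')$, and let $y_i=\sum_aF_{ia}x_a$. Then
$$(v^TW_iv)(w^TW_iv)=h(y_i),\qquad h(y)=(y^T\Omega y)(y^T\Omega'y).$$
Here $\Omega'$ is the symmetric part of $\operatorname{diag}(1,-1)\otimes G^Tvw^TG\otimes H^TH/\sqrt{2\rho}$, and $\Omega$ is the same with $w=v$. Both are traceless and have Frobenius norm at most $C$.

For a polynomial $\varphi$ of degree at most four and a source entry $z$,
$$\operatorname{Var}\varphi(z)\le C\sum_{j=1}^4\mathbb E\varphi^{(j)}(z)^2 .$$
Indeed, the numbers $\varphi^{(j)}(0)$, $j\ge1$, are recovered from the $\mathbb E\varphi^{(j)}(z)$ by a bounded unitriangular system.

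Let $f=\sum_ih(y_i)$. Its $j$-th derivative in $x_{a,c}$ is $\sum_iF_{ia}^j(\partial_c^jh)(y_i)$, and $\|F^{\circ j}\|\le C$. The Efron–Stein inequality therefore gives
$$\operatorname{Var}f\le C\sum_{j=1}^4\sum_{i,c}\mathbb E(\partial_c^jh)(y_i)^2 .$$
The entries of $y_i$ are independent and subgaussian, with a common variance. So $y_i^T\Omega y_i$ is centred and has $L^4$ norm at most $C$. Its first two derivatives in coordinate $c$ have $L^4$ norm at most $C\|\Omega e_c\|$. The same holds for $\Omega'$.

By Leibniz's rule, each summand is at most $C(\|\Omega e_c\|^2+\|\Omega'e_c\|^2)$. Thus $\operatorname{Var}f\le Cq$. Summing over $w$ in an orthonormal basis proves (8).

*Proof of (9).* Let $\mathcal W$ be the $q\times p^2$ matrix with rows $\operatorname{vec}W_i$, and put $S=Y+Y'$. For a tensor $E$, let $\ell(E)$ be the matrix with rows $\operatorname{vec}(E_iS_i^T)/\sqrt\rho$. Since $W_i$ is the symmetric part of $(Y_i-Y_i')S_i^T/\sqrt{2\rho}$, we have $\|\mathcal W\|\le\|\ell(Y-Y')\|$.

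Conditionally on $Z+Z'$ and on the absolute values of the entries of $Z-Z'$, the signs of those entries are independent and uniform. Summing over coordinate tensors $e_u$,
$$\sum_u\ell(e_u)\ell(e_u)^T=\frac p\rho\operatorname{diag}(\|S_i\|_2^2),\qquad\sum_u\ell(e_u)^T\ell(e_u)=I_p\otimes\frac1\rho\sum_iS_iS_i^T .$$
Replacing $e_u$ by $(F\otimes G\otimes H)e_u$ increases these sums by at most a constant factor in the semidefinite order.

The variables $\|Z-Z'\|_\infty$ and $\|S\|_\infty$ have moment norms of order $2L$ at most $C\sqrt L$. By the standard bound for subgaussian matrices, $\|S_{(m)}\|\le C\|(Z+Z')_{(m)}\|$ has such a moment norm at most $C(\sqrt p+\sqrt{q\rho}+\sqrt L)$. Matrix Khintchine and Cauchy–Schwarz now give
$$(\mathbb E\|\mathcal W\|^L)^{1/L}\le CL^{3/2}(p+\sqrt q).$$
As $b\le N$, it follows that $\mathbb E\max_t\|\mathcal W_t\|^2\le CL^3(p^2+q)$.

Finally, $\hat{\mathcal C}=\sum_tM_t$, with independent $M_t=\mathcal W_t^T\mathcal W_t/(bq)\succeq0$. Use symmetrization, matrix Khintchine, and $\|\sum M_t^2\|\le\max_t\|M_t\|\,\|\hat{\mathcal C}\|$. These give
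$$\mathbb E\|\hat{\mathcal C}-\mathcal C\|\le C\big(\tau\,\mathbb E\|\hat{\mathcal C}\|\big)^{1/2}.$$
Since $\|\mathcal C\|\le C$, this implies (9). ∎

### 4.3 Local refinement

A refinement step replaces a unit vector $v$ by the normalization of $\hat{\mathcal C}(vv^T)v-2v$.

Suppose that $\|v-u_k\|=x\le\epsilon_1$, for a small constant $\epsilon_1$. Signs are immaterial because the map is odd. Put
$$\beta_k=\|(G-U)e_k\|+\|(G-U)^Tu_k\|,\qquad\text{so that}\qquad\sum_k\beta_k^2\le4\delta_m^2.$$
For $y=G^Tv$ we have
$$y=e_k+O(x+\beta_k),\qquad Gy=v+O(\beta_k+\delta x),\qquad\alpha\|y\|^2=2+O(\delta).$$
By (7),
$$\mathcal C(vv^T)v-2v=\alpha\|y\|^2Gy-2v+\sum_l\lambda_ly_l^3g_l=a\,u_k+O(\beta_k+\delta x+x^3),$$
where $a=\lambda_ky_k^3+\alpha\|y\|^2-2$ satisfies $|a|\ge\kappa_0/2$.

Choose $\epsilon_1$ small, and $\delta\le\epsilon_1$. Refine simultaneously a list of vectors near distinct $\pm u_k$. Let $x_k\le\epsilon_1$ be their distances to these targets, and $\nu_k$ the norms of their sampling errors. Provided the $\nu_k$ are small, the new distances satisfy
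$$x_k'\le x_k/2+C(\beta_k+\nu_k),\qquad\text{and}\qquad\mathbb E\|\nu\|^2\le Cp^2/(bq) \tag{10}$$
by (8). If $\delta_m$ and every $\|\nu\|$ are at most a small multiple of $\delta$, the distances stay below $\epsilon_1$. After $O(L)$ steps they satisfy $(\sum_kx_k^2)^{1/2}\le\delta/4$.

### 4.4 Initialization

The next lemma adapts the clipping and random contraction of Schramm and Steurer [12].

**Lemma 7.** Fix a sufficiently small constant $\epsilon$. Let $u_1,\dots,u_d$ be an orthonormal basis of $\mathbb R^d$, and let $\mathcal P$ be the orthogonal projection onto $\operatorname{span}\{u_ku_k^T\}$. Suppose we are given an orthogonal projection $\hat{\mathcal P}$ on symmetric matrices with $\|\hat{\mathcal P}-\mathcal P\|\le\epsilon$. Then one can output at least $d/2$ unit vectors, each within $O(\sqrt\epsilon)$ of a different $\pm u_k$. The time is polynomial in $d$ and in the logarithm of the inverse failure probability.

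*Proof.* Let $\Gamma$ be a standard Gaussian symmetric matrix for the Frobenius inner product. Let $Q$ be the spectral projection of the computable matrix $\mathbb E(\hat{\mathcal P}\Gamma)^2$ onto eigenvalues at most 4.

A trial takes a top eigenvector $v$ of $Q(\hat{\mathcal P}\Gamma)Q$ and accepts it if $\|\hat{\mathcal P}(vv^T)\|_2^2\ge1-C\epsilon$. This quantity equals $\sum_k\langle v,u_k\rangle^4+O(\epsilon)$. So every accepted vector is within $O(\sqrt\epsilon)$ of some $\pm u_k$.

We have $\mathbb E(\mathcal P\Gamma)^2=I$. Hence every unit eigenvector $w$ discarded by $Q$ satisfies $\mathbb E\|((\hat{\mathcal P}-\mathcal P)\Gamma)w\|^2\ge1$. It follows that
$$\operatorname{rank}(I-Q)\le\|\hat{\mathcal P}-\mathcal P\|_2^2\le2d\epsilon^2.$$
Thus $\|(I-Q)u_k\|\le2\epsilon$ for at least half of the indices $k$.

For such a $k$, write $\Gamma=g\,u_ku_k^T+\Gamma'$, with $g$ standard Gaussian and independent of $\Gamma'$. By Jensen's inequality and matrix Khintchine,
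$$\mathbb E\|Q(\hat{\mathcal P}\Gamma')Q\|\le\mathbb E\|Q(\hat{\mathcal P}\Gamma)Q\|\le C\sqrt{\log 2d}.$$
So with probability at least $(2d)^{-C(\epsilon)}$ we have $\|Q(\hat{\mathcal P}\Gamma')Q\|<\epsilon g$. In that case $Q(\hat{\mathcal P}\Gamma)Q/g=u_ku_k^T+O(\epsilon)$, and a vector near $\pm u_k$ is accepted.

Repeat the trial, and keep a maximal set of accepted vectors whose pairwise inner products are below $1/2$ in absolute value. ∎

Choose $\epsilon$ so that the output error is at most $\epsilon_1/2$. Then choose $\delta$ much smaller than $\epsilon$.

### 4.5 Solving the modes in order

For $m=1,\dots,r$ take $J=\{1,\dots,m-1\}$, so that $p^2/q\le n_{\rm comp}$. Compute one operator $\hat{\mathcal C}_0$ from $b\asymp n$ pairs. By (7) and (9), except with a small constant probability,
$$\Big\|\hat{\mathcal C}_0-2\,\mathrm{Id}-\sum_k\kappa_{m,k}\,(u_ku_k^T)\otimes(u_ku_k^T)\Big\|\le C\delta. \tag{11}$$

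Maintain a list of vectors, initially empty, that approximate $\pm u_k$ for $k$ in a set $\mathcal I$, with total Frobenius error at most $\delta/4$. Let $E$ be their orthogonal complement. The projections onto $E$ and onto $\operatorname{span}\{u_k:k\notin\mathcal I\}$ differ by $O(\delta)$. So some orthogonal matrix $O$ with $\|O-I\|\le C\delta$ maps the latter space onto $E$.

Compress $\hat{\mathcal C}_0$ to symmetric matrices on $E$. Take its spectral projection for eigenvalues at distance more than $\kappa_0/2$ from 2. By (11) and the Davis–Kahan theorem, Lemma 7 applies with the basis $\{Ou_k:k\notin\mathcal I\}$. It finds at least half of the missing vectors to accuracy $\epsilon_1$. Add them to the list, and refine the whole list for $O(L)$ steps to restore the error bound $\delta/4$.

After $O(L)$ rounds the list is complete. There are $O(L^2)$ refinement steps, each using $b\asymp n/L^2$ fresh pairs. By (10), the sum of $\|\nu\|^2$ over these steps has expectation at most $CL^4n_{\rm comp}/n$. So all sampling errors are as small as required, except with a small constant probability.

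Let $V$ be the polar factor of the matrix whose columns are the final vectors, and update $B_m\leftarrow V^TB_m$. Passing to the polar factor at most doubles the Frobenius distance to an orthogonal matrix. The new error is therefore at most $\delta/2+\delta_m\le\delta$, and mode $m$ is solved.

### 4.6 The final pass

For each $m$, let $J$ contain all other modes, so that $q=P/p_m$. Start from the coordinate vectors and perform $T=\lceil2L\rceil$ refinement steps. Use $\lfloor cn/j^2\rfloor$ pairs in the $j$-th step from the end. Its sampling error satisfies
$$\mathbb E\|\nu^{(j)}\|^2\le Cj^2p_m^3/N.$$
These bounds sum to at most $CL^3n_{\rm comp}/n$, so (10) applies throughout, except with a small constant probability. The final Frobenius error is at most
$$2^{-T}+C\delta_m+C\sum_j2^{-j}\|\nu^{(j)}\| .$$
This quantity has expectation at most $C\sqrt{p_m^3/N}$. After treating every $m$, make the polar updates. Markov's inequality and division by $\sqrt{p_m}$ give the claimed bound on $d_2$.

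The batch sizes can be chosen to total at most $n$. There are $O(r)$ uses of Markov's inequality and $O(rL)$ calls to Lemma 7. Choosing the constants suitably makes the total failure probability at most $0.1$. ∎

## 5. Proof of Theorem 3

For a Haar matrix $U\in O(p)$ and even $b\ge2$, let $T^{(b)}=\sum_k(Ue_k)^{\otimes b}$. The joint cumulant of several random tensors is the tensor of joint cumulants of their entries.

**Lemma 8.** If $b_1,\dots,b_h\ge2$ are even, $\sum b_v=2s$ and $p\ge4s^2$, then
$$\|\operatorname{cum}(T^{(b_1)},\dots,T^{(b_h)})\|_2\le2(2s)^{3s}\,p^{1-s/2}.$$

*Proof.* We use the path expansion of the orthogonal Weingarten function [13]. Let $\gamma$ be the partition of the $2s$ tensor positions into groups of sizes $b_v$. For a pairing $\pi$ of the positions, let $\delta_\pi$ be the corresponding product of Kronecker deltas. Write $|\tau|$ for the number of blocks of a partition $\tau$, and put $\ell(\pi,\sigma)=s-|\pi\vee\sigma|$. Then
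$$\langle\delta_\pi,\delta_\sigma\rangle=p^{s-\ell(\pi,\sigma)},\qquad\Big\langle\delta_\pi,\bigotimes_v\sum_ke_k^{\otimes b_v}\Big\rangle=p^{|\pi\vee\gamma|}.$$
For $x\ge4s^2$, the standard count of pairings by loops gives
$$\sum_{\sigma\ne\pi}x^{-\ell(\pi,\sigma)}=\prod_{i=0}^{s-1}(1+2i/x)-1\le\tfrac12. \tag{12}$$

The operator $\mathbb EU^{\otimes2s}$ is the orthogonal projection onto the span of the $\delta_\pi$. By (12), their Gram matrix can be inverted by an absolutely convergent Neumann series. Hence
$$\mathbb E\bigotimes_vT^{(b_v)}=p^{-s}\sum_{k\ge0}\ \sum_{\pi_0,\dots,\pi_k}(-1)^k\,p^{|\pi_0\vee\gamma|-\sum_i\ell(\pi_{i-1},\pi_i)}\,\delta_{\pi_k}, \tag{13}$$
where consecutive pairings are distinct.

Let $\tau$ be a partition coarser than $\gamma$, and restrict (13) to paths whose pairings all refine $\tau$. The corresponding principal submatrix of the Gram matrix is the Kronecker product of the Gram matrices of the blocks of $\tau$. So the restricted sum is the tensor product of the moments over those blocks. By Möbius inversion, the cumulant is the sum (13) restricted to *connected* paths, those with $|\gamma\vee\pi_0\vee\dots\vee\pi_k|=1$.

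Joining $\pi_i$ to a partition already coarser than $\pi_{i-1}$ reduces its number of blocks by at most $\ell(\pi_{i-1},\pi_i)$. Every connected path therefore satisfies
$$a:=|\pi_0\vee\gamma|-1-\sum_i\ell(\pi_{i-1},\pi_i)\le0 .$$
With $x=4s^2\le p$, its weight $p^{1+a}$ is at most $p\,x^a$. There are at most $(2s)^s$ choices of $\pi_0$, and $\|\delta_\pi\|_2=p^{s/2}$. Summing with (12) bounds the cumulant by $2(2s)^sx^{h-1}p^{1-s/2}$. Since $h\le s$, the lemma follows. ∎

*Proof of Theorem 3.* Condition on $A_1,\dots,A_{m-1}$. The data are then a fixed linear image of $np_1\cdots p_{m-1}$ independent observations from the model with modes $m,\dots,r$. It therefore suffices to treat $m=1$. Put $p=p_1$. For large $C$, the hypothesis implies $p\ge(D+4)^2$.

We have $\sqrt2X=S+\Gamma$, where $S=(\otimes A_i)\xi$, the array $\xi$ consists of independent signs, and $\Gamma$ is standard Gaussian and independent of $(A_1,\dots,A_r,\xi)$.

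For such a model, Schramm and Wein [14, Theorem 2.2] show that for every scalar target $x$ and every polynomial $f$ of degree at most $D$,
$$\mathbb E(f-x)^2\ge\mathbb Ex^2-\sum_{d=0}^D\frac1{d!}\|\operatorname{cum}(x,S,\dots,S)\|_2^2,$$
with $d$ copies of $S$. They state this for $x$ a function of $S$. It extends to our targets because replacing $x$ by $\mathbb E[x\mid S]$ changes neither $\mathbb E[xf]$ nor these cumulants. Summing over the entries of $T_j$ gives
$$\mathbb E\|f-T_j\|_2^2\ge p_j-\sum_{d=0}^D\|\mathcal K_d\|_2^2,\qquad\mathcal K_d=\operatorname{cum}(T_j,S,\dots,S). \tag{14}$$
The term $d=0$ is $\|\mathbb ET_j\|_2^2=3p_j/(p_j+2)\le3$.

For $d\ge1$, apply the law of total cumulance, conditioning on the mixing matrices. Such conditioning is also used in [15]. The conditional cumulant of $b$ copies of $S$ is
$$c_b\Big(\sum_{t=1}^ne_t^{\otimes b}\Big)\otimes T_1^{(b)}\otimes\dots\otimes T_r^{(b)},$$
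where $T_i^{(b)}$ is built from $A_i$, and $c_b$ is the $b$-th cumulant of a random sign. We have $|c_b|\le b!$, and the first tensor factor has norm $\sqrt n$.

Since $T_j$ is determined by the mixing matrices, it must form a block by itself. Odd blocks of copies of $S$ vanish. Blocks of size two are deterministic, because $T_i^{(2)}=I$, so they make the outer cumulant vanish. The remaining partitions of the $d$ copies have $l$ blocks of even sizes $b_1,\dots,b_l\ge4$. In particular $l\le d/4$, and $\mathcal K_d=0$ for $1\le d\le3$. Each such partition contributes a tensor of norm at most
$$d!\,n^{l/2}\,\Big\|\operatorname{cum}\Big(T_j,\ \bigotimes_iT_i^{(b_1)},\ \dots,\ \bigotimes_iT_i^{(b_l)}\Big)\Big\|_2. \tag{15}$$

Label the arguments $0,\dots,l$ and put $b_0=4$. Argument 0 carries $T_j^{(4)}$ in mode $j$ and the constant 1 in every other mode. The modes are independent. By the Leonov–Shiryaev formula for cumulants of products, the cumulant in (15) is a sum over partitions $\sigma_1,\dots,\sigma_r$ of $\{0,\dots,l\}$ whose join has one block. Each term is the tensor product, over $i$, of the mode-$i$ cumulants on the blocks of $\sigma_i$.

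By Lemma 8, a block $B$ contributes its combinatorial constant times $p_i^{\,1-\sum_{v\in B}b_v/4}$. This also covers blocks containing the constant 1, whose cumulant is 1 for a singleton and 0 otherwise. The exponent is nonpositive, so $p_i$ can be replaced by $p$.

Because the join has one block, $\sum_i(l+1-|\sigma_i|)\ge l$. The total exponent of $p$ is therefore
$$\sum_{i=1}^r\Big(|\sigma_i|-1-\frac d4\Big)\le-l-r\Big(\frac d4-l\Big)\le-\frac d4 .$$
All counts of partitions and all constants multiply to at most $d^{Cd}$. Since $l\le d/4$, we conclude that
$$\|\mathcal K_d\|_2^2\le\big(d^{C_1}n/p^2\big)^{d/4}\qquad(4\le d\le D),$$
with $C_1$ depending only on $r$. If $n\le p^2/(D+2)^C$ and $C$ is large, these terms sum to at most 1. Now (14) proves the theorem. ∎
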